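\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ep}{\mathbf E_p}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}

\title{Volterra clocks as universal limits of non-affine equations:\\
renormalisation and hitting times of curved boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the singular limits of nonnegative stochastic Volterra equations whose diffusion coefficient is not a square root. The coefficient is regularly varying with index $\gamma\in(0,1)$. The kernels are arbitrary smooth completely monotone approximations of a kernel that is locally integrable but not square-integrable, such as the fractional kernel with Hurst index $H\le 0$. There is only one order of magnitude of the noise at which the integrated process has a nontrivial limit. We prove that this limit is always the affine Volterra clock, so that the coefficient and the approximation survive through a single constant. If the kernels collapse to a Dirac mass at the same time, the limit is a Brownian first passage process. A factor depending on the integrated process produces a curved boundary, whose shape is modified by the exponent $1/(1-\gamma)$. The proof shows that the branching property, which the approximations lack, appears in the limit. It rests on a Harnack-type inequality for concave functionals of the input and needs no self-similarity of the kernel.
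\end{abstract}

\section{Introduction}

For a square-integrable kernel $K$, the stochastic Volterra equation
\begin{equation}\label{eq:intro}
Y_t=g(t)+\int_0^tK(t-s)\,\sigma(Y_s)\,dB_s
\end{equation}
makes sense for a large class of coefficients $\sigma$. When $K$ is merely integrable, the stochastic integral is lost. The square root is an exception. For $\sigma(y)=\nu\sqrt y$, the process $X=\int_0^\cdot Y_s\,ds$ satisfies the closed equation
\begin{equation}\label{eq:clock}
X_t=G(t)+\nu\int_0^tK(t-s)\,W_{f(X_s)}\,ds,\qquad G=\int_0^\cdot g(s)\,ds,
\end{equation}
with $f(x)=x$ and a Brownian motion $W$. This equation remains meaningful for integrable kernels, and it has a limit when $K$ tends to a Dirac mass.

It is natural to ask what the other coefficients produce in these regimes. We show that, for coefficients of sublinear power growth, they produce the same processes.

\subsection{Singular limits of stochastic Volterra equations}

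With $f(x)=x$ and $K\notin L^2_{loc}$, equation \eqref{eq:clock} describes the occupation density at a point catalyst \cite{DF94} and the integrated variance of the hyper-rough Heston model \cite{JR20}. It is weakly well posed \cite{AJ21}, and \cite{Zit26} treats it as a superprocess. It converges to an Inverse Gaussian process as $H\downarrow-1/2$ \cite{AAR25}.

Abi Jaber, Attal and S\o jmark \cite{AAS26} allowed a nonlinear $f$ and named the solutions \emph{Volterra clocks}. They proved that, as $K(t)dt\Rightarrow\delta_0$, these converge to
\begin{equation}\label{eq:hit}
X^*_t=\inf\{s\ge0:\ s-\nu W_{f(s)}>G(t)\}.
\end{equation}
They also raised the case of a general coefficient $\sigma(Y)$, and set it aside. There $X$ has no closed equation, which they expected to rule out a description of the limit by hitting times.

Work on non-affine equations has mostly concerned $H>0$. For $\sigma(y)=y^\gamma$, the threshold for pathwise uniqueness of \cite{MS15} was recently shown to be sharp \cite{Hub26,XZ26}. At $H=0$, the limits we know of are for additive noise \cite{NR18} and for the linear coefficient, which is tied to the critical disordered pinning measure \cite{WY24}. We know of no limit theorem with $H\le0$ for a power $\gamma\in(1/2,1)$.

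The closest results come from interacting diffusions. There the Feller diffusion is an attractor for hierarchical renormalisation \cite{BCGH97}, and certain lattice systems rescale to super-Brownian motion \cite{CK03}. A vanishing coupling constant also yields nontrivial limits of some singular stochastic heat equations, of a different kind \cite{DG22,DG26}.

\subsection{Universality of Volterra clocks}

Consider \eqref{eq:intro} with smooth completely monotone kernels $K^n$ and coefficients $\nu_n\sigma$, where $\sigma$ is regularly varying with index $\gamma\in(0,1)$. Suppose that $K^n\to K$ in $L^1_{loc}$ with $K\notin L^2_{loc}$, and put
\begin{equation}\label{eq:kappa}
V_n=\int_0^1K^n(t)^2\,dt,\qquad \kappa_n=\nu_n\,\sigma(V_n)/\sqrt{V_n}.
\end{equation}
The integrated process $X^n$ tends to its mean if $\kappa_n\to0$, and to zero if $\kappa_n\to\infty$. In between, Theorem \ref{thm:main} shows that, along subsequences,
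\begin{equation}\label{eq:introbracket}
\int_0^t\nu_n^2\,\sigma(Y^n_s)^2\,ds-\nu^2\int_0^tY^n_s\,ds\longrightarrow0
\end{equation}
for a constant $\nu\in(0,\infty)$ that does not depend on the input curve. The closed equation is thus recovered in the limit, and $X^n$ converges to the affine clock (Theorem \ref{thm:clock}). Any prescribed $\nu$ is obtained along the whole sequence by tuning $\nu_n$.

The same holds when $K^n$ collapses to a Dirac mass, provided that its profile on the collapsing time scale is not square-integrable. The limit is then \eqref{eq:hit} (Theorem \ref{thm:hit}), so non-affine equations do have hitting time limits. The proviso cannot be dropped (Proposition \ref{prop:sharp}). For the coefficient $\vartheta(X)Y^\gamma$ we obtain the nonlinear clocks and curved boundaries of \cite{AAS26}, with
\begin{equation}\label{eq:f}
f(x)=\int_0^x\vartheta(z)^{1/(1-\gamma)}\,dz .
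\end{equation}

The picture behind \eqref{eq:introbracket} is that $Y^n$ consists of rare spikes of height $V_n$. The difficulty is to show that the statistics of these spikes do not depend on their surroundings. We cannot appeal to the stationary law of a fixed microscopic model, because the regularisation is arbitrary.

Instead we study expected additive functionals as functions of the input. They are concave in each direction, so their limits split into a linear part and a nonnegative sublinear defect. We then compare the defect at two different input levels, with a constant that does not depend on the levels. Sublinearity forces the defect to vanish.

Three tools are adapted from earlier work. Preservation of directional convexity is due to Cox, Fleischmann and Greven \cite{CFG96} for interacting diffusions. Splitting schemes for Volterra equations come from \cite{Alf25}; see also \cite{CF24,JP22} for comparison and convex order. The last step of the proof of Theorem \ref{thm:hit} is the expectation argument of \cite{AAS26}.

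\paragraph{Outline of the paper.} Section \ref{sec:frame} sets up the regularised equations. Section \ref{sec:main} states the limit theorems, and Section \ref{sec:app} applies them to the hyper-rough, large-time and fast regimes. Section \ref{sec:proofs} contains the proofs. Appendix \ref{app:split} treats the splitting scheme, and Appendix \ref{app:ric} the Riccati--Volterra equation.

\section{Potentials of regularised equations}\label{sec:frame}

We write $\hat F$ for the Laplace transform and $\bar K=\int_0^\cdot K(s)\,ds$. Measures are nonnegative and live on $\R_+$. We write $|\mu|$ for the total mass, and identify absolutely continuous measures with their densities.

\subsection{Inputs and states}

Let $K\not\equiv0$ be completely monotone and locally integrable. Then $\phi=1/\hat K$ is a complete Bernstein function \cite[Theorems 6.2 and 7.3]{SSV12}, that is,
\begin{equation}\label{eq:phi}
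\phi(p)=k+\ell p+\int_{(0,\infty)}\frac{p}{x(x+p)}\,\varpi(dx),\qquad k\ge0,\quad \ell=\frac1{K(0+)},
\end{equation}
for a measure $\varpi$. Put $\pi(s)=\int e^{-xs}\varpi(dx)$. The measure $\mathcal L(ds)=\ell\delta_0(ds)+(k+\int_s^\infty\pi)\,ds$ has Laplace transform $\phi(p)/p$, so $K*\mathcal L=1$.

We call $K$ \emph{regular} if it is also of class $C^2$ on $[0,\infty)$. Shifted kernels $K(\cdot+\epsilon)$ and positive sums of decaying exponentials are regular. For regular $K$, expanding $\hat K$ at infinity shows that $\pi$ is bounded and integrable. Hence $\phi(p)=\ell p+q-\hat\pi(p)$ with $q=k+\int_0^\infty\pi$.

Let $K$ be regular and let $\sigma:\R_+\to\R_+$ satisfy
\begin{equation}\label{eq:holder}
\sigma(0)=0,\qquad |\sigma(x)-\sigma(y)|\le C\big(|x-y|^{1/2}+|x-y|\big).
\end{equation}
For a finite measure $\mu$ and a bounded, nonnegative, progressively measurable process $(\vartheta_t)$, consider
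\begin{equation}\label{eq:sve}
Y_t=(K*\mu)(t)+\int_0^tK(t-s)\,dM_s,\qquad M_t=\int_0^t\vartheta_s\,\sigma(Y_s)\,dB_s .
\end{equation}
We always write $X=\int_0^\cdot Y_s\,ds$ and $A=\langle M\rangle$. By the stochastic Fubini theorem, $X=\bar K*\mu+K*M$. Convolving with $\mathcal L$ shows that \eqref{eq:sve} is equivalent to the delay equation
\begin{equation}\label{eq:delay}
\ell\,dY_t=\mu(dt)+dM_t-qY_t\,dt+(\pi*Y)(t)\,dt,\qquad Y_{0-}=0 .
\end{equation}

\begin{rem}\label{rem:drift}
A drift $-\lambda Y$ with $\lambda\ge0$ replaces $\phi$ by $\phi+\lambda$, and so replaces $K$ by another regular kernel. We therefore omit it. On a bounded horizon, the input curves $a+K*b$ of \cite{AAS26}, with $a,b\ge0$ and $a$ non-decreasing and right-continuous, correspond to $\mu=\mathcal L*da+b\,dt$.
\end{rem}

\begin{prop}\label{prop:wp}
Equation \eqref{eq:sve} has a pathwise unique nonnegative c\`adl\`ag solution, with locally bounded moments of all orders. Solutions driven by the same $B$ and $\vartheta$ are ordered as their inputs. For constant $\vartheta$, the solution is strong and $\E A_T$ is continuous in $\vartheta$.
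\end{prop}
\begin{proof}See Appendix \ref{app:split}.\end{proof}

The \emph{state} at time $t$ is the measure
\begin{equation}\label{eq:state}
\mu_t=\ell Y_t\,\delta_0+\mu(t+\cdot)|_{(0,\infty)}+F_t,\qquad F_t(s)=\int_0^t\pi(t+s-r)\,dX_r .
\end{equation}
By \eqref{eq:delay}, for any finite stopping time $\tau$, the process $Y_{\tau+\cdot}$ solves \eqref{eq:sve} with input $\mu_\tau$. Differentiating \eqref{eq:state} gives, for $p\ge0$,
\begin{equation}\label{eq:Z}
d\hat\mu_t(p)=p\,\hat\mu_t(p)\,dt+dM_t-\phi(p)\,dX_t .
\end{equation}
Taking $p=0$ gives $0\le|\mu_t|\le|\mu|+M_t$. The potential of $X$ is linear in the input:
\[
\Lambda^p(\mu):=\E\int_0^\infty e^{-pt}\,dX_t=\hat K(p)\,\hat\mu(p),\qquad p>0.
\]

\subsection{Concavity and occupation}

A function $D$ on a cone is \emph{directionally concave} if, for all $\mu,\rho,\rho'$ in the cone,
\[
D(\mu+\rho+\rho')-D(\mu+\rho')\le D(\mu+\rho)-D(\mu).
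\]
If $D$ is also continuous and $D(0)=0$, then it is subadditive and concave along each half-line $a\mapsto\mu+a\rho$.

\begin{prop}\label{prop:concave}
Let $\chi:\R_+\to\R_+$ be concave, non-decreasing and Lipschitz. Let $\Psi$ be $\int_0^\infty e^{-pt}\chi(Y_t)\,dt$ or $\chi(X_T)$.
\begin{enumerate}[label=(\roman*)]
\item For constant $\vartheta$, the map $\mu\mapsto\E\Psi$ is non-decreasing and directionally concave.
\item If $\vartheta_-\le\vartheta_t\le\vartheta_+$ for all $t$, then $\E\Psi$ is at least its value for the constant $\vartheta_+$ and at most its value for the constant $\vartheta_-$.
\end{enumerate}
\end{prop}
\begin{proof}See Appendix \ref{app:split}.\end{proof}

The next lemma says that a nonnegative stochastic convolution with a large kernel leaves little room for a bounded part of the bracket.

\begin{lem}\label{lem:occ}
Let $M$ be a continuous square-integrable martingale. Let $J$ and $z$ be locally bounded, and suppose that $z(t)+\int_0^tJ(t-s)\,dM_s\ge0$ almost surely for each $t$. If $y$ is a measurable process with $0\le y\le m$ and $y_s\,ds\le d\langle M\rangle_s$, then
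\[
\E\int_0^\infty e^{-ps}y_s\,ds\le\frac{\big(8m\int_0^1J^2\big)^{1/2}}{\int_0^1e^{-ps}J(s)^2\,ds}\ \hat z(p).
\]
\end{lem}
\begin{proof}
Fix $t$ and $b>0$. The martingale $\theta_s=z(t)+\int_0^sJ(t-r)\,dM_r$, $s\le t$, is nonnegative. Apply It\^o's formula to the function equal to $x^2$ on $[0,b]$ and to $2bx-b^2$ beyond. This function is at most $2bx$, so
\[
\E\int_0^tJ(t-s)^2\,\1_{\{\theta_s<b\}}\,d\langle M\rangle_s\le2b\,z(t).
\]
Also $\mathbb P(\theta_s\ge b)\le z(t)/b$. Hence
\[
\int_{(t-1)_+}^tJ(t-s)^2\,\E y_s\,ds\le\Big(2b+\frac mb\int_0^1J^2\Big)z(t).
\]
Take Laplace transforms and optimise in $b$.
\end{proof}

\section{Volterra clocks: renormalisation and limit theorems}\label{sec:main}

\subsection{Renormalisation of the bracket}

\begin{assumption}\label{ass:K}
The kernels $K^n$ are regular, and one of the following holds.
\begin{itemize}
\item[(H)] $K^n\to K$ in $L^1_{loc}(\R_+)$, and $K\notin L^2_{loc}(\R_+)$.
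\item[(J)] $K^n(t)\,dt\Rightarrow\delta_0$ on every $[0,T]$, and there are $N_n\to\infty$ such that the kernels $N_n^{-1}K^n(\cdot/N_n)$ satisfy (H).
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:sigma}
The function $\sigma$ satisfies \eqref{eq:holder}, is positive on $(0,\infty)$, and is regularly varying at infinity with index $\gamma\in(0,1)$. Near zero, $\sigma(y)\ge cy^{\gamma'}$ for some $c>0$ and $\gamma'<1$. Moreover, one of the following holds.
\begin{itemize}
\item $\vartheta\equiv1$.
\item $\sigma(y)=y^\gamma$ with $\gamma\ge1/2$, and $\vartheta$ is a continuous function from $\R_+$ to a compact subset of $(0,\infty)$.
\end{itemize}
\end{assumption}

\begin{defn}
An \emph{admissible input} is a sequence of measures $\mu^n$ of bounded mass such that the curves $g^n=K^n*\mu^n$ are uniformly bounded and $G^n=\int_0^\cdot g^n$ converges pointwise to a function $G$.
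\end{defn}

Given $\nu_n>0$ and an admissible input, let $Y^n$ be any nonnegative weak solution of
\begin{equation}\label{eq:model}
Y^n_t=g^n(t)+\int_0^tK^n(t-s)\,dM^n_s,\qquad M^n_t=\nu_n\int_0^t\vartheta(X^n_s)\,\sigma(Y^n_s)\,dB_s .
\end{equation}
For $\vartheta\equiv1$ it is given by Proposition \ref{prop:wp}. In general, one is obtained by freezing $\vartheta(X^n)$ on a time grid and using the standard compactness argument. Recall $\kappa_n$ and $f$ from \eqref{eq:kappa} and \eqref{eq:f}.

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:K} and \ref{ass:sigma} hold.
\begin{enumerate}[label=(\alph*)]
\item Suppose $\kappa_n\to\kappa\in(0,\infty)$. Every subsequence has a further subsequence and a constant $\nu>0$ such that, for every admissible input, every $\vartheta$ and every $T$,
\begin{equation}\label{eq:main}
\E\Big[\sup_{t\le T}\big|\langle M^n\rangle_t-\nu^2f(X^n_t)\big|\Big]\longrightarrow0 .
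\end{equation}
Moreover $C^{-1}\le\nu^2/\kappa^{1/(1-\gamma)}\le C$, where $C$ depends only on $\sigma$.
\item For every $\nu>0$ there is a sequence $\nu_n\asymp\sqrt{V_n}/\sigma(V_n)$, independent of the input and of $\vartheta$, for which \eqref{eq:main} holds along the whole sequence.
\item If $\kappa_n\to0$ then $X^n\to G$, and if $\kappa_n\to\infty$ then $X^n\to0$, locally uniformly in probability.
\end{enumerate}
\end{thm}
\begin{proof}See Sections \ref{sec:apriori} to \ref{sec:end}.\end{proof}

The sequence in (b) is fixed by matching one number, namely $\E\langle M^n\rangle_1=\nu^2\,\E X^n_1$ for the input $\1_{[0,1]}$ and $\vartheta\equiv1$. We have no closed formula for the ratio $\nu^2/\kappa^{1/(1-\gamma)}$.

\subsection{Weak convergence to clocks and to first passage processes}

In the next two theorems we work along a sequence given by Theorem \ref{thm:main}(a) or (b).

\begin{thm}\label{thm:clock}
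Under (H), the pair $(X^n,M^n)$ is tight for locally uniform convergence. Every limit point is of the form $(X,\nu W_{f(X)})$, where $(W,X)$ is a weak solution of the clock equation \eqref{eq:clock}. If $\vartheta\equiv1$, the limit point is unique, and $X^n$ converges weakly to the affine Volterra clock.
\end{thm}
\begin{proof}See Section \ref{sec:limits}.\end{proof}

\begin{thm}\label{thm:hit}
Under (J), write $M^n=\nu W^n_{\langle M^n\rangle/\nu^2}$ for a Brownian motion $W^n$. Then
\[
(W^n,X^n)\Longrightarrow(W,X^*),\qquad X^*_t=\inf\{s\ge0:\ s-\nu W_{f(s)}>G(t)\},
\]
locally uniformly in the first component and in $(D[0,T],M_1)$ in the second, for every $T$.
\end{thm}
\begin{proof}See Section \ref{sec:limits}.\end{proof}

Thus $f(X^*_t)$ is the first passage time of $\nu W$ below the curve $f^{-1}-G(t)$. For each $\gamma\in[1/2,1)$, every $C^1$ curve $f^{-1}$ that starts at zero and has slope bounded between two positive constants arises in this way.

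\section{Applications of the convergence results}\label{sec:app}

\subsection{Hyper-rough regime}

Let $K^\epsilon(t)=(t+\epsilon)^{H-1/2}/\Gamma(H+1/2)$ with $-1/2<H\le0$, and let $\sigma(y)=y^\gamma$ for large $y$. Then (H) holds as $\epsilon\to0$, and the critical size of the noise is
\[
\nu_\epsilon\asymp\epsilon^{(1-2\gamma)H}\quad(H<0),\qquad\qquad\nu_\epsilon\asymp|\log\epsilon|^{1/2-\gamma}\quad(H=0).
\]
With a fixed $\nu_\epsilon$, the process therefore vanishes if $\gamma>1/2$ and becomes deterministic if $\gamma<1/2$. At the critical size its limits are hyper-rough square-root processes. Multifactor approximations have limits in the same family.

Condition (H) also allows $H_n\downarrow0$ and $\epsilon_n\to0$ at any relative speed. By a diagonal argument, Theorems \ref{thm:main} and \ref{thm:clock} then extend to the solutions with $H>0$ that are obtained by sending $\epsilon\to0$. As $H\downarrow0$, their critical size is $\nu_H\asymp H^{\gamma-1/2}$.

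The whole stochastic volatility model becomes affine. Let $B'$ be a Brownian motion with correlation $\rho$ to $B$, put $P^n=\int_0^\cdot\sqrt{Y^n_s}\,dB'_s$, and take $P^n-X^n/2$ as the log-price.

\begin{cor}\label{cor:price}
Assume (H) and $\vartheta\equiv1$, and work along a subsequence from Theorem \ref{thm:main}(a). There is $\varrho\in(0,1]$ such that, in every limit point of $(X^n,M^n,P^n)$, the processes $M$ and $P$ are continuous martingales with
\[
X=G+K*M,\qquad\langle M\rangle=\nu^2X,\qquad\langle P\rangle=X,\qquad\langle P,M\rangle=\varrho\rho\nu X .
\]
\end{cor}
\begin{proof}See Section \ref{sec:limits}.\end{proof}

These relations define the hyper-rough Heston model with correlation $\varrho\rho$.

\subsection{Large-time and fast regimes}

Let $K$ be completely monotone with $\int_0^\infty K=1$ and $K\notin L^2_{loc}$. The large-time kernels $K^n(t)=nK(nt+\epsilon_n)$ satisfy (J), with $N_n=n$, for every positive sequence $\epsilon_n\to0$.

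For fast mean reversion, take $K^\epsilon$ as above, put $\alpha=H+1/2\in(0,1/2]$, and consider
\[
Y^n_t=n\int_0^tK^{\epsilon_n}(t-s)\,\big((\theta-Y^n_s)\,ds+dM^n_s\big).
\]
By Remark \ref{rem:drift}, this is \eqref{eq:model} with input $\theta\,dt$, where $K^n$ is the resolvent of $nK^{\epsilon_n}$. Set $N_n=n^{1/\alpha}$. Then $N_n^{-1}K^n(\cdot/N_n)$ is the resolvent of $K^{N_n\epsilon_n}$. If $N_n\epsilon_n\to0$, it converges in $L^1_{loc}$ to $t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)\notin L^2_{loc}$. Since $\hat K^n(p)\to1$ for all $p>0$, condition (J) holds. Theorem \ref{thm:hit} applies with $G(t)=\theta t$ on any bounded horizon, and the limit is the Inverse Gaussian L\'evy process when $\vartheta\equiv1$.

\subsection{Sharpness of the assumptions}

The index $\gamma=1$ must be excluded. For $\sigma(y)=y$, doubling the input doubles the solution, whereas the variance of the affine clock is linear in the input. Collapse of the kernel is also not sufficient by itself.

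\begin{prop}\label{prop:sharp}
Let $\sigma(y)=y^\gamma$ with $\gamma\in(1/2,1)$, $\vartheta\equiv1$, $K^n(t)=ne^{-nt}$ and $\mu^n=\1_{[0,1]}$. If $\kappa_n$ is bounded, no limit point of $X^n_1$ has an Inverse Gaussian law.
\end{prop}
\begin{proof}
On $[0,n]$, the process $Z_t=Y^n_{t/n}/n$ solves $dZ=(1/n-Z)\,dt+\tilde\nu_nZ^\gamma\,d\tilde B$ with $Z_0=0$, where $\tilde\nu_n=\nu_nn^{\gamma-1/2}$ is bounded. Also $X^n_1=\int_0^nZ_t\,dt$.

For $\lambda\ge1$, take $r=c\lambda^{1/(3-2\gamma)}$, with $c$ so small that $r+\tilde\nu_n^2r^{3-2\gamma}/2\le\lambda/2$. Put $v(z)=1+e^{-rz}$. Since $x^{2\gamma-1}e^{-x}\le1$, we have, for large $n$,
\[
(1/n-z)v'+\tfrac12\tilde\nu_n^2z^{2\gamma}v''-\lambda zv\le-\frac rne^{-rz}-\frac\lambda2zv\le-\frac r{4n}v .
\]
For the last step, treat $z\le1/r$ and $z>1/r$ separately. It follows that $\E e^{-\lambda X^n_1}\le2e^{-r/4}$. An Inverse Gaussian law has Laplace exponent $O(\sqrt\lambda)$, while $1/(3-2\gamma)>1/2$.
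\end{proof}

We do not classify the collapsing sequences outside (J). For instance, $H\downarrow-1/2$ is covered only when the cutoff is removed fast enough, by a diagonal argument from Theorem \ref{thm:clock} and \cite[Theorem 3.9]{AAS26}.

\section{Proofs}\label{sec:proofs}

\subsection{Normalisation and a priori estimates}\label{sec:apriori}

Until Section \ref{sec:end} we assume $\kappa_n\to\kappa\in(0,\infty)$. Divide $Y^n$ by $\kappa^{1/(1-\gamma)}$, which divides $\nu^2$ by the same number. After rescaling the argument of $\vartheta$, the bracket takes the form
\begin{equation}\label{eq:norm}
dA^n_t=\vartheta_t^2\,V_n\,s_n(Y^n_t/V_n)^2\,dt,\qquad s_n(y)\to y^\gamma\ \text{ locally uniformly on }(0,\infty).
\end{equation}
Use Potter's bounds \cite[Theorem 1.5.6]{BGT87} at large arguments and the power bounds on $\sigma$ at small ones. They give $0<\gamma_1<\gamma<\gamma_2<1$ and $C$, depending only on $\sigma$, such that for large $n$ and all $y>0$,
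\begin{equation}\label{eq:potter}
C^{-1}\min(y^{\gamma_1},y^{\gamma_2})\le s_n(y)\le C\max(y^{\gamma_1},y^{\gamma_2}).
\end{equation}

In both regimes $V_n\to\infty$, while the kernels are uniformly bounded away from the origin. Hence, for each $p>0$,
\begin{equation}\label{eq:Vn}
\int_0^1e^{-pt}K^n(t)^2\,dt\sim\int_0^\infty e^{-pt}K^n(t)^2\,dt\sim V_n .
\end{equation}
Up to Section \ref{sec:bracket} we use only \eqref{eq:norm}--\eqref{eq:Vn} and, when $\vartheta$ is not constant, the homogeneity of $s_n$. Here $(\vartheta_t)$ may be any progressively measurable process with values in a fixed compact subset of $(0,\infty)$.

For a function $\varphi$ and an input $\mu$, set
\begin{gather*}
X^{n,\varphi}_t=\int_0^tV_n\,\varphi(Y^n_s/V_n)\,ds,\qquad[\varphi]=\E\int_0^\infty e^{-pt}\,dX^{n,\varphi}_t,\\
\varepsilon^p_n(\mu)=\frac1{V_n}\int_0^\infty e^{-pt}(K^n*\mu)(t)^2\,dt .
\end{gather*}
Then $[y]=\Lambda^p_n(\mu)$, and $\varepsilon^p_n(\mu)\le2|\mu|^2$ for large $n$.

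\begin{lem}\label{lem:tails}
There are $C,\zeta>0$, depending only on $\sigma$ and the range of $\vartheta$, with the following property. For each $p>0$, all $n\ge n_0(p)$, all inputs $\mu$ and all $R\ge1$,
\begin{gather}
C^{-1}(\Lambda^p_n-\varepsilon^p_n)\le[s_n^2]\le C(\Lambda^p_n+\varepsilon^p_n),\label{eq:two}\\
\big[(y+s_n^2)\,\1_{\{y\notin[1/R,R]\}}\big]\le CR^{-\zeta}(\Lambda^p_n+\varepsilon^p_n).\label{eq:tails}
\end{gather}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:occ} with $J=K^n$ and $z=K^n*\mu$, in two ways. First, take for $y_s$ the density of $A^n$ restricted to $\{Y^n_s\le rV_n\}$. This gives
\[
[s_n^2\1_{\{y\le r\}}]\le C\max(r^{\gamma_1},r^{\gamma_2})\,\Lambda^p_n .
\]
Second, for $r\le1$, take $y_s=cV_nr^{2\gamma_2}\1_{\{r/2<Y^n_s/V_n\le r\}}$ with $c$ small. This gives
\[
[y\1_{\{r/2<y\le r\}}]\le Cr^{1-\gamma_2}\Lambda^p_n .
\]
Summing over dyadic $r$ proves the part of \eqref{eq:tails} with $y<1/R$.

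It\^o's isometry and \eqref{eq:Vn} give $[y^2]\le\varepsilon^p_n+C[s_n^2]$. The same bound on finite horizons, together with $s_n^2=o(y^2)$ at infinity, shows that $[y^2]<\infty$. For $r\ge1$,
\[
[s_n^2]\le Cr^{\gamma_2}\Lambda^p_n+Cr^{2\gamma_2-2}[y^2].
\]
Taking $r$ large yields $[y^2]+[s_n^2]\le C(\Lambda^p_n+\varepsilon^p_n)$. This proves the upper bound in \eqref{eq:two} and the part of \eqref{eq:tails} with $y>R$.

Finally, fix $R$ with $CR^{-\zeta}\le1/2$ in \eqref{eq:tails}. Since $y\le C's_n(y)^2$ on $[1/R,R]$, we get $\Lambda^p_n\le2C'[s_n^2]+\varepsilon^p_n$.
\end{proof}

\subsection{Limit points}

In Sections 5.2 to \ref{sec:bracket} we assume (H). The limit $K$ is completely monotone and unbounded, so $\ell_n\to\ell=0$. Since $\phi_n\to\phi$, the measures $\mathcal L^n$ converge vaguely to $\mathcal L$. Their densities are completely monotone, so $\pi^n\to\pi$ locally uniformly on $(0,\infty)$.

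For $p\ge2$ and a process $U$, write
\[
\Ep U=(p-1)\int_0^\infty e^{-t}\,\E U_t\,dt .
\]
A direct computation gives
\begin{equation}\label{eq:rest}
\Ep\Lambda^p_n(\mu^n_t-F^n_t)\le\hat K^n(p)\big(|\mu^n|+p\,\ell_n\Lambda^1_n(\mu^n)\big).
\end{equation}
Fix $\beta>0$ and let $\chi(y)=y\wedge\beta$.

\begin{lem}\label{lem:limit}
Suppose that $\sup_n|\mu^n|<\infty$. Then $(X^n,M^n,A^n,X^{n,\chi})$ is tight for locally uniform convergence, and $X^n_T$ and $A^n_T$ are uniformly integrable.

Consider a subsequence along which this vector converges to $(X,M,A,X^\chi)$ and $\mu^n\to\mu$ vaguely. Then $M$ is a square-integrable martingale in the filtration of the limit, and
\[
\langle M\rangle=A,\qquad X=\bar K*\mu+K*M .
\]
If the convergence is almost sure and $F$ is defined from $X$ by \eqref{eq:state}, then $\Ep\Lambda^p(|F^n_t-F_t|)\to0$.
\end{lem}
\begin{proof}
By \eqref{eq:two} and Doob's inequality, $\sup_{t\le T}|M^n_t|$ is bounded in $L^2$. Since $K^n$ is non-increasing, the increments of $X^n$ over time $\delta$ are at most $\bar K^n(\delta)(|\mu^n|+2\sup_{t\le T}|M^n_t|)$. So $X^n$ is tight and $X^n_T$ is bounded in $L^2$.

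We have $dX^{n,\chi}\le dX^n$. By \eqref{eq:tails}, $dA^n$ is at most $C_R\,dX^n$ plus a measure of expected mass $O(R^{-\zeta})$ on $[0,T]$. This gives tightness and uniform integrability for $A^n$. The claims on $M$ follow from the limit theorems for continuous martingales \cite[VI.4.13, VI.6.29, IX.1.12]{JS03}, and the equation passes to the limit.

For each $s>0$ we have $F^n_t(s)\to F_t(s)$. Moreover, by \eqref{eq:phi},
\[
\Ep\hat F^n_t(p)=\Lambda^1_n(\mu^n)\big(\phi_n(p)-\phi_n(1)-(p-1)\ell_n\big).
\]
Because $\ell=0$ and $\E X=\bar K*\mu$, this converges to $\Ep\hat F_t(p)$. Scheff\'e's lemma concludes the proof.
\end{proof}

\begin{lem}\label{lem:local}
In Lemma \ref{lem:limit}, let $S^n$ be a fixed linear combination of $X^n$, $A^n$ and $X^{n,\chi}$, with limit $S$. Put $U^{n,p}_t=\E[\int_t^\infty e^{-p(s-t)}dS^n_s\,|\,\F_t]$. Suppose that, along integers $p$,
\[
\lim_{p\to\infty}\limsup_{n\to\infty}\Ep\big(\1_{\{t\ge t_0\}}(U^{n,p}_t)_-\big)=0 .
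\]
Then $S$ is non-decreasing on $[t_0,\infty)$.
\end{lem}
\begin{proof}
Let $t_0\le t_1<t_2$, and let $\xi\ge0$ be a bounded continuous function of the paths up to $t_1$. Put $w_p(s)=p\int_{t_1}^{t_2}e^{-p(s-t)}\1_{\{t\le s\}}\,dt$. Then
\[
\E\Big[\xi\int w_p\,dS^n\Big]=p\int_{t_1}^{t_2}\E[\xi\,U^{n,p}_t]\,dt .
\]
Send $n\to\infty$, controlling large times by \eqref{eq:two} with discount rate $1/2$. Then send $p\to\infty$. We obtain $\E[\xi(S_{t_2}-S_{t_1})]\ge0$. A continuous submartingale of finite variation is non-decreasing.
\end{proof}

\subsection{Comparison with the affine equation}

In this section and the next, $\vartheta\equiv1$ and $\mu=\1_{[0,1]}$. For $a\ge1$, we write $X^{(a)}$ for a limit point with input $a\mu$. We do not assume that it is unique.

\begin{lem}\label{lem:bounds}
There are $0<c_-\le c_+$, depending only on $\sigma$, such that each of these limit points satisfies $c_-\,dX\le dA\le c_+\,dX$. Moreover, $dX$ is almost surely singular with respect to Lebesgue measure.
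\end{lem}
\begin{proof}
We have $(K^n*\mu^n_t)(u)=\E[Y^n_{t+u}\,|\,\F_t]$. By It\^o's isometry, for $p\ge1$,
\[
V_n\int_0^\infty e^{-t}\,\E\varepsilon^p_n(\mu^n_t)\,dt\le\int_0^\infty re^{-r}g^n(r)^2\,dr+\E\int_0^\infty e^{-s}dA^n_s\int_0^\infty re^{-r}K^n(r)^2\,dr .
\]
The right side is bounded, because $g^n$ is bounded and $rK^n(r)\le\bar K^n(r)$. Hence $\Ep\varepsilon^p_n(\mu^n_t)\to0$. Apply \eqref{eq:two} to the inputs $\mu^n_t$. Lemma \ref{lem:local} then gives the two bounds.

Next, let $j=\delta^{-1}\1_{[0,\delta]}$. Then $j*dX=j*g+(K*j)*dM$ is nonnegative, where $g=aK*\mu$. Apply Lemma \ref{lem:occ} with $J=K*j$ and $y_s=1\wedge(dA/ds)$, where $dA/ds$ is the density of the absolutely continuous part. As $\delta\to0$, we have $\int_0^1J^2\to\infty$ by Fatou's lemma. So $y=0$ almost everywhere. Thus $dA$ is singular, and so is $dX\le dA/c_-$.
\end{proof}

The next lemma compares two input levels. The point is that $r$ does not depend on $a$.

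\begin{lem}\label{lem:harnack}
Let $r=c_-/c_+$. Let $h\ge0$ be continuous, fix $t$, and put $\Xi^{(a)}=(h*dX^{(a)})(t)$. For every concave non-decreasing $\psi$ with $\psi(0)=0$, $\psi'(0)<\infty$ and $\psi(x)=o(x)$ at infinity,
\[
\E\psi(\Xi^{(1)})\le\frac3{ar}\,\E\psi(\Xi^{(a)})+\psi'(0)\,\E\big[\Xi^{(1)}\wedge a\,\E\Xi^{(1)}\big].
\]
\end{lem}
\begin{proof}
Write $\psi(x)=\int(x\wedge b)\,m(db)$, where $|m|=\psi'(0)$. The values $b\le a\,\E\Xi^{(1)}$ contribute at most the last term. Fix $b>a\,\E\Xi^{(1)}$.

Let $u$ solve $u=K*(h/b-c_-u^2/2)$, as in Lemma \ref{lem:ric}, and put $w=(u*\mu)(t)$. Then $0\le w\le\E\Xi^{(1)}/b\le1/a$. The function $ru$ solves the same equation with $(rh/b,c_+)$ in place of $(h/b,c_-)$. By Lemmas \ref{lem:bounds} and \ref{lem:ric},
\[
\E\big[1-e^{-\Xi^{(1)}/b}\big]\le w,\qquad\E\big[1-e^{-r\Xi^{(a)}/b}\big]\ge1-e^{-arw}.
\]
Now use $(1-e^{-1})(x\wedge1)\le1-e^{-x}\le x\wedge1$ and $arw\le1$. This gives
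\[
\E[\Xi^{(a)}\wedge b]\ge(1-e^{-1})\,ar\,bw\ge(1-e^{-1})^2\,ar\,\E[\Xi^{(1)}\wedge b].
\]
Since $(1-e^{-1})^{-2}<3$, integrating against $m$ proves the claim.
\end{proof}

\subsection{Linearity of the limiting potentials}

For an input $\rho$, put $D^p_n(\rho)=\E\int_0^\infty e^{-pt}\,dX^{n,\chi}_t$. By Proposition \ref{prop:concave}, $D^p_n$ is directionally concave. By Proposition \ref{prop:wp},
\begin{equation}\label{eq:lip}
0\le D^p_n(\rho+\rho')-D^p_n(\rho)\le\Lambda^p_n(\rho').
\end{equation}
Delaying the input by $s$ multiplies $D^p_n$ by $e^{-ps}$.

By \eqref{eq:lip}, these functions are equi-Lipschitz on the separable cone $L^1_+(\R_+)$. We pass to a subsequence along which $D^p_n\to D^p$ pointwise on this cone, for all integers $p\ge1$ and all rational $\beta$. For $\beta<\beta'$ we have $y\wedge\beta\le y\wedge\beta'\le(\beta'/\beta)(y\wedge\beta)$. So the convergence holds for every $\beta>0$, and the limit is continuous in $\beta$. \emph{This is the subsequence of Theorem \ref{thm:main}(a).}

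\begin{prop}\label{prop:linear}
There is $c_\beta\in[0,1]$ such that $D^p=c_\beta\Lambda^p$ for all integers $p\ge1$.
\end{prop}
\begin{proof}
\emph{Step 1: the defect.} By concavity, $I(\rho)=\lim_{a\to\infty}D^p(a\rho)/a$ exists. For $a\ge1$,
\[
D^p(\rho'+\rho)-D^p(\rho')\ge\frac{D^p(\rho'+a\rho)-D^p(\rho')}a\ge\frac{D^p(a\rho)-D^p(\rho')}a .
\]
Therefore
\begin{equation}\label{eq:recession}
D^p(\rho'+\rho)-D^p(\rho')\ge I(\rho).
\end{equation}
This makes $I$ superadditive, and $I$ is subadditive because $D^p$ is. So $I$ is a positive linear functional bounded by $\Lambda^p$. It is multiplied by $e^{-ps}$ under a delay $s$. Hence $I=c^{(p)}\Lambda^p$ for some $c^{(p)}\in[0,1]$.

Define the defect $\Delta^p=D^p-c^{(p)}\Lambda^p$. It is non-decreasing by \eqref{eq:recession}. It is also directionally concave, lies between $0$ and $\Lambda^p$, and satisfies $\Delta^p(a\rho)=o(a)$ as $a\to\infty$.

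For $p\ge2$, the Markov property gives $D^1_n(a\mu)=D^p_n(a\mu)+\Ep D^p_n(\mu^n_t)$, and likewise for $\Lambda_n$. Lemma \ref{lem:limit}, \eqref{eq:lip} and $\ell_n\to0$ let us pass to the limit. Writing $\mu^{(a)}_t=a\mu(t+\cdot)+F^{(a)}_t$, we obtain
\begin{equation}\label{eq:resolvent}
D^1(a\mu)-c^{(p)}\Lambda^1(a\mu)=\Delta^p(a\mu)+\Ep\Delta^p(\mu^{(a)}_t).
\end{equation}

\emph{Step 2: reduction to a scalar.} Fix an integer $L\ge2$ and set
\[
h(s)=\int_{(0,Lp]}e^{-xs}\varpi(dx),\qquad\Xi^{(a)}_t=(h*dX^{(a)})(t),\qquad\psi(x)=\Delta^p(x\1_{[0,L/p]}).
\]
Let $F^>_t$ be the part of $F^{(a)}_t$ that comes from $x>Lp$. The remaining part is at most $\Xi^{(a)}_t$, and it is at least $e^{-L^2}\Xi^{(a)}_t$ on $[0,L/p]$. By monotonicity, concavity and subadditivity,
\begin{align}
\Delta^p(\mu^{(a)}_t)&\ge e^{-L^2}\psi(\Xi^{(a)}_t),\label{eq:lower}\\
\Delta^p(\mu^{(a)}_t)&\le\psi(\Xi^{(a)}_t)+\Delta^p(a\mu(t+\cdot))+\Lambda^p\big(F^>_t+\Xi^{(a)}_t\1_{(L/p,\infty)}\big).\label{eq:upper}
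\end{align}
From \eqref{eq:phi},
\begin{equation}\label{eq:spectral}
\int_{(Lp,\infty)}\frac{\varpi(dx)}{x^2}\le\frac{2\phi(Lp)}{Lp},\qquad\int_0^\infty h=\int_{(0,Lp]}\frac{\varpi(dx)}x\le(L+1)\,\phi(p).
\end{equation}
Using $\E\int_0^\infty e^{-t}dX^{(a)}_t=a\Lambda^1(\mu)$, we compute
\begin{align*}
\Ep\Lambda^p(F^>_t)&=a\Lambda^1(\mu)\,\frac{p-1}{\phi(p)}\int_{(Lp,\infty)}\frac{\varpi(dx)}{(x+1)(x+p)},\\
\Ep\Lambda^p\big(\Xi^{(a)}_t\1_{(L/p,\infty)}\big)&=a\Lambda^1(\mu)\,\frac{p-1}{\phi(p)}\,\frac{e^{-L}}p\,\hat h(1).
\end{align*}
So the last term of \eqref{eq:upper} has $\Ep$-mean at most $a\Lambda^1(\mu)\,\eta(L,p)$, where
\[
\eta(L,p)=\frac{2\phi(Lp)}{L\,\phi(p)}+(L+1)e^{-L}.
\]

\emph{Step 3: $c^{(p)}$ does not depend on $p$.} Divide \eqref{eq:resolvent} by $a$ and let $a\to\infty$. The left side tends to $(c^{(1)}-c^{(p)})\Lambda^1(\mu)$, which is therefore nonnegative.

On the right side, use \eqref{eq:upper} and Jensen's inequality $\E\psi(\Xi^{(a)}_t)\le\psi(a\,\E\Xi^{(1)}_t)$. By dominated convergence, all terms involving $\Delta^p$ or $\psi$ are $o(a)$. Hence $c^{(1)}-c^{(p)}\le\eta(L,p)$. Since $\ell=0$, this bound tends to zero as $L\to\infty$. We write $c_\beta$ for the common value. The left side of \eqref{eq:resolvent} is then $\Delta^1(a\mu)$.

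\emph{Step 4: good scales.} For each $L$, infinitely many $p\in\{L,L^2,\dots\}$ satisfy $\phi(Lp)\le L^{2/3}\phi(p)$. Otherwise $\phi(p)\ge cp^{2/3}$ for all large $p$. Then
\[
tK(t)\le\bar K(t)\le e\,\hat K(1/t)\le Ct^{2/3}
\]
for small $t$, which contradicts $K\notin L^2_{loc}$. For such good $p$,
\[
\eta(L,p)\le\eta_L:=2L^{-1/3}+(L+1)e^{-L}.
\]

\emph{Step 5: the defect vanishes.} Let $p$ be good. By \eqref{eq:resolvent} and \eqref{eq:upper} with $a=1$,
\[
\Delta^1(\mu)\le2\hat K(p)+\eta_L\Lambda^1(\mu)+\Ep\psi(\Xi^{(1)}_t).
\]
By \eqref{eq:lower} and \eqref{eq:resolvent}, $\Ep\psi(\Xi^{(a)}_t)\le e^{L^2}\Delta^1(a\mu)$. Also $\psi'(0)\le\hat K(p)/p$. With $j_p=\hat K(p)h$, Lemma \ref{lem:harnack} gives
\begin{equation}\label{eq:final}
\begin{split}
\Delta^1(\mu)\le{}&2\hat K(p)+\eta_L\Lambda^1(\mu)+\frac{3e^{L^2}}r\,\frac{\Delta^1(a\mu)}a\\
&+\int_0^\infty e^{-t}\,\E\big[(j_p*dX^{(1)})(t)\wedge a(L+1)\|K*\mu\|_\infty\big]\,dt .
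\end{split}
\end{equation}
Here we used $\int_0^\infty j_p\le L+1$, from \eqref{eq:spectral}.

For each $\delta>0$, we have $\int_\delta^\infty j_p\le\hat K(p)\int_\delta^\infty\pi\to0$ as $p\to\infty$. Since $dX^{(1)}$ is singular, $j_p*dX^{(1)}\to0$ in Lebesgue measure on each $[0,T]$. To see this, choose a compact null set that carries all but a small part of the mass, and integrate outside its $\delta$-neighbourhood. So the integral in \eqref{eq:final} tends to zero.

Send $p\to\infty$ along good scales, then $a\to\infty$, and then $L\to\infty$. We obtain $\Delta^1(\mu)=0$, and \eqref{eq:resolvent} gives $\Delta^p(\mu)=0$ for all $p$. By delays, subadditivity and monotonicity, $\Delta^p$ vanishes on bounded densities with compact support. By \eqref{eq:lip}, it vanishes on $L^1_+$.
\end{proof}

\subsection{Identification of the bracket}\label{sec:bracket}

We state the result uniformly in the input, as regime (J) will require.

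\begin{prop}\label{prop:bracket}
There is $\nu^2\in[c_-,c_+]$ such that, along the chosen subsequence and for all $R,T>0$,
\[
\E\Big[\sup_{t\le T}\big|A^n_t-\nu^2\big(f(x+X^n_t)-f(x)\big)\big|\Big]\longrightarrow0 .
\]
The convergence is uniform over inputs of mass at most $R$, over $x\in[0,R]$, and over weak solutions with $\vartheta_t=\vartheta(x+X^n_t)$.
\end{prop}
\begin{proof}
Take any sequence of such data, with $x_n\to x$, and any limit point from Lemma \ref{lem:limit}. By uniform integrability, it is enough to prove that $A=\nu^2(f(x+X)-f(x))$.

\emph{The case $\vartheta\equiv1$.} For $S^n=\pm(X^{n,\chi}-c_\beta X^n)$ we have
\[
|U^{n,p}_t|\le\big|D^p_n(F^n_t)-c_\beta\Lambda^p_n(F^n_t)\big|+\Lambda^p_n(\mu^n_t-F^n_t).
\]
The $\Ep$-mean of the first term tends to zero by Lemma \ref{lem:limit}, \eqref{eq:lip} and Proposition \ref{prop:linear}. By \eqref{eq:rest}, the upper limit for the second is at most $R\hat K(p)$. Lemma \ref{lem:local} gives $X^\chi=c_\beta X$.

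A continuous piecewise linear function $\varphi$ with compact support in $(0,\infty)$ is a linear combination of functions $y\wedge\beta$. So $X^{n,\varphi}-c(\varphi)X^n\to0$, where $c(\cdot)$ is the linear functional with $c(\cdot\wedge\beta)=c_\beta$.

Choose such functions $\varphi_j$ with $0\le\varphi_j(y)\le2y^{2\gamma}$ everywhere and $|\varphi_j(y)-y^{2\gamma}|\le y/j$ on $[1/j,j]$. By \eqref{eq:norm} and \eqref{eq:tails},
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\E\int_0^T\big|dX^{n,s_n^2}_t-dX^{n,\varphi_j}_t\big|\le C\,(j^{-1}+j^{-\zeta}).
\end{equation}
Apply this first with the input $\1_{[0,1]}$. It shows that $c(\varphi_j)$ converges, at a rate and to a limit $\nu^2$ that do not depend on the choice of $\varphi_j$. Lemma \ref{lem:bounds} gives $\nu^2\in[c_-,c_+]$. Applying \eqref{eq:approx} to the given inputs now yields $A=\nu^2X$.

\emph{The case $\sigma(y)=y^\gamma$.} If $\vartheta$ is constant and $a=\vartheta^{1/(1-\gamma)}$, then $Y^n/a$ solves the equation with $\vartheta\equiv1$. So the potential of $X^{n,\chi}$ converges to $c_{\beta/a}\Lambda^p$.

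For general $\vartheta$, fix $t_0$ and $0<\vartheta_-<\vartheta_+$, and put $a_\pm=\vartheta_\pm^{1/(1-\gamma)}$. Let $\tilde Y^n$ solve the equation with the same input and noise, but with $\vartheta_t$ clamped to $[\vartheta_-,\vartheta_+]$ for $t\ge t_0$. After $t_0$, Proposition \ref{prop:concave}(ii) bounds its conditional potentials by those for the constants $\vartheta_\pm$. The preceding use of Lemma \ref{lem:local} then gives
\[
c_{\beta/a_+}\,d\tilde X\le d\tilde X^\chi\le c_{\beta/a_-}\,d\tilde X\qquad\text{on }[t_0,\infty).
\]
By pathwise uniqueness, $\tilde Y^n=Y^n$ until the clamp first acts. Take joint limits. The same bounds then hold for $(X,X^\chi)$ on $[t_0,t_1]$, on the event that $\vartheta(x+X)$ stays in $(\vartheta_-,\vartheta_+)$ during this interval.

Let $t_0,t_1,\vartheta_\pm$ range over the rationals and use the continuity of $\beta\mapsto c_\beta$. We get
\[
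dX^\chi_t=c_{\beta/a_t}\,dX_t,\qquad a_t=\vartheta(x+X_t)^{1/(1-\gamma)}.
\]
Hence the limit of $dX^{n,\varphi_j}_t$ is $a_t^{-1}c(\varphi_j(a_t\,\cdot))\,dX_t$.

The functions $a^{-2\gamma}\varphi_j(a\,\cdot)$ approximate $y^{2\gamma}$ in the same way as $\varphi_j$. So $a^{-1}c(\varphi_j(a\,\cdot))\to a^{2\gamma-1}\nu^2$, locally uniformly in $a>0$. Since $\vartheta(x+X_t)^2=a_t^{2-2\gamma}$, estimate \eqref{eq:approx} gives $dA_t=\nu^2a_t\,dX_t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

Under (H), part (a) is Proposition \ref{prop:bracket}.

\begin{proof}[Part (a) under (J)]
Write $N=N_n$. The process $N^{-1}Y^n_{\cdot/N}$ has integral $X^n_{\cdot/N}$ and bracket $A^n_{\cdot/N}$. It solves the equation with kernel $\tilde K^n=N^{-1}K^n(\cdot/N)$, and it satisfies \eqref{eq:norm} with $V_n/N$ in place of $V_n$. We have $V_n/N=\int_0^1(\tilde K^n)^2+O(1)$, because $\tilde K^n$ is bounded on $[1,\infty)$ and $\int_0^N\tilde K^n$ is bounded. So \eqref{eq:Vn} holds as well. Let the subsequence and $\nu$ be those of Proposition \ref{prop:bracket} for this rescaled equation.

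Return to the original time and put $Z_t=\hat\mu^n_t(N)$. The numbers $\hat K^n(N)$ converge to a positive limit, and for finite stopping times $\tau$,
\begin{equation}\label{eq:Zpot}
\hat K^n(N)\,Z_\tau=\E\Big[\int_\tau^\infty e^{-N(s-\tau)}\,dX^n_s\,\Big|\,\F_\tau\Big].
\end{equation}
Since $g^n$ is bounded, it follows that $\E\int_0^TNZ_t\,dt\le C$.

Fix $b>0$. Apply It\^o's formula and \eqref{eq:Z} to the function equal to $2bz-z^2$ on $[0,b]$ and to $b^2$ beyond. Its derivative lies in $[0,2b]$, so
\[
\E\int_0^T\1_{\{Z_t<b\}}\,dA^n_t\le Cb .
\]
By \eqref{eq:tails}, $\E\int_0^T\1_{\{Z_t<b\}}\,dX^n_t\le C_Rb+CR^{-\zeta}$ for every $R\ge1$. So, for small $b$, the times at which $Z<b$ contribute little to $A^n$ and to $f(X^n)$, uniformly in large $n$.

Define
\[
\tau_1=\inf\{t\ge0:Z_t\ge b\},\qquad\tau_{i+1}=\inf\{t\ge\tau_i+1/N:Z_t\ge b\}.
\]
Outside the intervals $[\tau_i,\tau_i+1/N]$ we have $Z<b$. Summing \eqref{eq:Zpot} over the $\tau_i\le T$ shows that their expected number is at most $C/b$.

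At these times, $X^n_{\tau_i}$ and $|\mu^n_{\tau_i}|$ are at most $C(1+\sup_{t\le T}|M^n_t|)$, which is bounded in $L^2$ by \eqref{eq:two}. Apply Proposition \ref{prop:bracket} to the rescaled equation, conditionally on $\F_{\tau_i}$. It shows that the oscillation of $A^n-\nu^2f(X^n)$ over each of these intervals tends to zero in probability.

Sending $n\to\infty$ and then $b\to0$ proves \eqref{eq:main} in probability. Uniform integrability follows from \eqref{eq:tails}, as in Lemma \ref{lem:limit}.
\end{proof}

\begin{proof}[Part (b)]
Take the input $\1_{[0,1]}$ and $\vartheta\equiv1$. The ratio $\E A^n_1/\E X^n_1$ is continuous in $\nu_n$. By (a), for large $n$ it is below $\nu^2$ when $\kappa_n$ is a small constant, and above $\nu^2$ when $\kappa_n$ is a large constant. Choose $\nu_n$ in between so that the ratio equals $\nu^2$. Every subsequence then has a further subsequence to which (a) applies, and its constant must be $\nu$.
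\end{proof}

\begin{proof}[Part (c)]
Fix $\kappa>0$. Let $\tilde X^n$ correspond to the same input, to $\vartheta\equiv1$, and to the noise size for which $\kappa_n=\kappa$.

Suppose $\kappa_n\to0$. We have $\E X^n_t=G^n(t)$ and $\E|X^n_t-G^n(t)|=2G^n(t)-2\E[X^n_t\wedge G^n(t)]$. So Proposition \ref{prop:concave}(ii) gives, for large $n$,
\[
\E|X^n_t-G^n(t)|\le\E|\tilde X^n_t-G^n(t)|\le\bar K^n(t)\,(\E\tilde A^n_t)^{1/2}.
\]
By (a), the upper limit is $O(\kappa^{1/(2-2\gamma)})$. Send $\kappa\to0$. The convergence is locally uniform because $X^n$ is monotone and $G$ is continuous.

Suppose $\kappa_n\to\infty$. Then $\E[X^n_T\wedge1]\le\E[\tilde X^n_T\wedge1]$ for large $n$. By \eqref{eq:Z}, $\tilde M^n\ge-m$ with $m=\sup_n|\mu^n|$. So $\tilde A^n_T$ is stochastically bounded by the first passage time $\tau$ of a Brownian motion below $-m$. By (a),
\[
\limsup_{n\to\infty}\E[X^n_T\wedge1]\le\E\big[(C\kappa^{-1/(1-\gamma)}\tau)\wedge1\big].
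\]
Send $\kappa\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:clock} and \ref{thm:hit}, and of Corollary \ref{cor:price}}\label{sec:limits}

\begin{proof}[Proof of Theorem \ref{thm:clock}]
By Lemma \ref{lem:limit} and \eqref{eq:main}, every limit point satisfies $X=G+K*M$ with $\langle M\rangle=\nu^2f(X)$. The Dambis--Dubins--Schwarz theorem gives \eqref{eq:clock} on an extended space.

If $\vartheta\equiv1$, Lemma \ref{lem:ric} with $c=\nu^2$ determines the Laplace functional of $dX$. The measure $\mu$ there is determined by $G=\bar K*\mu$. Finally, $M$ is determined by $K*M=X-G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
Since $\E X^n=G^n$, the measures $dX^n$ are tight for vague convergence. By \eqref{eq:main}, $M^n-\nu W^n_{f(X^n)}\to0$ locally uniformly in probability. Pass to a subsequence and use Skorokhod's representation. We may assume that this convergence is almost sure, that $W^n\to W$ locally uniformly, and that $X^n_t\to X_t$ at the positive continuity points of a non-decreasing c\`adl\`ag process $X$.

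At such a point, $(K^n*M^n)(t)\to\nu W_{f(X_t)}$. By right-continuity,
\[
X_t-\nu W_{f(X_t)}=G(t),\qquad t\ge0 .
\]
Fatou's lemma and the continuity of $G$ give $\E X_t\le G(t)$.

We conclude as in \cite{AAS26}. Let $T_t$ be the first time that $s-\nu W_{f(s)}$ equals $G(t)$. Then $T_t\le X_t$ and $T_t\le X^*_t$. Optional stopping at bounded times shows that $T_t$ and $X^*_t$ are integrable. Since $f$ is Lipschitz, Wald's identity gives $\E T_t=\E X^*_t=G(t)$. Hence $X_t=T_t=X^*_t$ almost surely, and $X=X^*$ by right-continuity.

Because $\E X^*=G$ is continuous, $X^*_0=0$ and $T$ is almost surely a continuity point. For monotone functions, convergence on a dense set containing $0$ and $T$ is $M_1$ convergence \cite[Corollary 12.5.1]{Whi02}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:price}]
In the normalisation \eqref{eq:norm}, $\langle P^n,M^n\rangle=\rho X^{n,\varphi_n}$ with $\varphi_n(y)=\sqrt y\,s_n(y)\le y+s_n(y)^2$. The approximation argument \eqref{eq:approx} applies to $\varphi_n$. It gives $X^{n,\varphi_n}-c'X^n\to0$ for a constant $c'$. We have $c'>0$ by \eqref{eq:tails}, and $c'\le\nu$ by the Cauchy--Schwarz inequality. Put $\varrho=c'/\nu$ and pass to the limit in the brackets, as in Lemma \ref{lem:limit}.
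\end{proof}

\appendix

\section{The splitting scheme}\label{app:split}

Dividing \eqref{eq:delay} by $\ell$, we may assume $\ell=1$. Fix a step $\delta$ with $q\delta<1$, and put $t_j=j\delta$. Start from $Y^\delta_0=\mu(\{0\})$, and solve $dY^\delta=\vartheta\,\sigma(Y^\delta)\,dB$ between grid points. With $Z_j=Y^\delta_{t_j-}$, set
\begin{equation}\label{eq:jump}
Y^\delta_{t_j}=(1-q\delta)Z_j+\mu((t_{j-1},t_j])+\delta^2\sum_{1\le i<j}\pi(t_j-t_i)\,Z_i .
\end{equation}
All coefficients in \eqref{eq:jump} are nonnegative. By the one-dimensional comparison theorem, $Y^\delta$ is nonnegative and non-decreasing in $\mu$.

\begin{proof}[Proof of Proposition \ref{prop:wp}]
The Burkholder--Davis--Gundy and Gr\"onwall inequalities bound all moments of $\sup_{t\le T}Y^\delta_t$, uniformly in $\delta$. Between grid points, $Y^\delta$ moves by $O(\sqrt\delta)$ in $L^2$. Since $\pi$ is continuous, $Y^\delta$ satisfies the integrated form of \eqref{eq:delay} up to a remainder $R^\delta$ with $\E\int_0^T|R^\delta_t|^2\,dt\to0$.

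For $\eta\in(0,1)$ and $\Theta>1$, take the Yamada--Watanabe function $v\in C^2$ with
\[
|x|-\eta\le v(x)\le|x|,\qquad|v'|\le1,\qquad0\le v''(x)\le\frac{2}{|x|\log\Theta}\,\1_{\{\eta/\Theta\le|x|\le\eta\}}.
\]
Apply It\^o's formula to $v(U)$, where $U=(Y^\delta-R^\delta)-(Y^{\delta'}-R^{\delta'})$. By \eqref{eq:holder},
\[
\E|U_t|\le\eta+\frac C{\log\Theta}+C\int_0^t\E|U_s|\,ds+C_{\eta,\Theta}\,o(1)\qquad\text{as }\delta,\delta'\to0 .
\]
So $Y^\delta$ is Cauchy in $L^1([0,T]\times\Omega)$, and its limit has a c\`adl\`ag version that solves \eqref{eq:delay}. Nonnegativity, order and moment bounds pass to the limit. Applied to two solutions, the same estimate gives pathwise uniqueness, also up to a stopping time. It likewise gives $L^1$-continuity in a constant $\vartheta$, and hence continuity of $\E A_T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:concave}]
Let $\mathcal C$ be the class of Lipschitz, non-decreasing, directionally concave functions on finite-dimensional orthants. It is stable under composition with linear maps that have nonnegative coefficients.

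Let $(Q_t)$ be the semigroup of the martingale $dy=\sigma(y)\,dW$. It preserves monotonicity and Lipschitz bounds, by the comparison theorem. It also preserves concavity. This is the convexity theorem for driftless diffusions whose coefficient is locally $1/2$-H\"older with linear growth \cite{Hob98,JT03}.

Let $Q_t$ act on the first coordinate of some $\Phi\in\mathcal C$. To see that $Q_t\Phi\in\mathcal C$, it is enough to check second differences along pairs of coordinate directions. If neither direction is the first, use positivity of $Q_t$. If exactly one is, use preservation of monotonicity. If both are, use preservation of concavity.

Now replace $\Psi$ by a Riemann sum in $(Z_1,\dots,Z_m)$, which belongs to $\mathcal C$. For constant $\vartheta$, condition on the past at time $t_j$. The expected value is a function of $Y^\delta_{t_j}$, of $Z_1,\dots,Z_j$ and of the later increments of $\mu$. By \eqref{eq:jump} and backward induction, this function belongs to $\mathcal C$. Letting $\delta\to0$ proves (i).

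For (ii), condition again on the past at $t_j$. By a time change, $Z_{j+1}$ is the value of the diffusion $y$ at a stopping time in $[\vartheta_-^2\delta,\vartheta_+^2\delta]$. Concave Lipschitz functions of $y$ are supermartingales. So the conditional expectation of such a function $\Phi$ of $Z_{j+1}$ lies between $Q_{\vartheta_+^2\delta}\Phi$ and $Q_{\vartheta_-^2\delta}\Phi$, both evaluated at $Y^\delta_{t_j}$. Apply this at each step to the functions built above for $\vartheta_\pm$, and let $\delta\to0$.
\end{proof}

\section{The Riccati--Volterra equation}\label{app:ric}

The case of equality below is the affine transform formula of \cite{AJ21}. We need the two inequalities.

\begin{lem}\label{lem:ric}
Let $K$ be completely monotone and locally integrable, let $h\ge0$ be continuous, and let $c>0$. The equation $u=K*(h-cu^2/2)$ has a continuous solution with $0\le u\le K*h$.

Let $u$ be any such solution. Let $\mu$ be a finite measure and $M$ a continuous square-integrable martingale started at zero, with bracket $A$. Suppose that $X=\bar K*\mu+K*M$ is non-decreasing and that $dA\le C\,dX$ for some $C$. Then
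\[
\E\,e^{-(h*dX)(t)}\le e^{-(u*\mu)(t)}\qquad\text{if }dA\le c\,dX,
\]
and the reverse inequality holds if $dA\ge c\,dX$.
\end{lem}
\begin{proof}
For regular $K$, the equation reads $\ell u'=h-(q+cu/2)u+\pi*u$ with $u(0)=0$. Since $h,\pi\ge0$, the local solution is nonnegative. It is therefore at most $K*h$, and so it is global. For general $K$, the solutions for the kernels $K(\cdot+\epsilon)$ are locally bounded and equicontinuous, and any limit point is a solution.

For continuous $H$,
\[
(H*dX)(t)=\int_{[0,t]}(K*H)(t-s)\,\big(\mu(ds)+dM_s\big).
\]
This holds for step functions by the equation for $X$, and extends by uniform approximation. Take $H=h-cu^2/2$, and let $\mathcal E$ be the stochastic exponential of $-\int_0^\cdot u(t-s)\,dM_s$. Then
\[
e^{-(h*dX)(t)}=e^{-(u*\mu)(t)}\,\mathcal E_t\,\exp\Big(\frac12\int_0^tu(t-s)^2\,(dA_s-c\,dX_s)\Big).
\]
It remains to show that $\E\mathcal E_t=1$.

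Let $\tau_m$ be the first time that $A$ reaches $m$, and put $\mathbb Q_m=\mathcal E_{t\wedge\tau_m}\mathbb P$. Under $\mathbb Q_m$, the process $\tilde M=M+\int_0^\cdot u(t-s)\,dA_s$ is a martingale up to $t\wedge\tau_m$, and $\tilde M\ge M$. Hence
\[
A_{t\wedge\tau_m}\le CX_{t\wedge\tau_m}\le C'\Big(1+\sup_{s\le t\wedge\tau_m}|\tilde M_s|\Big).
\]
By Doob's inequality, the $\mathbb Q_m$-mean of $A_{t\wedge\tau_m}$ is bounded in $m$. Therefore $\E\mathcal E_t\ge\mathbb Q_m(\tau_m>t)\to1$.
\end{proof}

\begin{thebibliography}{BCGH97}\small
\bibitem[AJ21]{AJ21} E. Abi Jaber. Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$-kernels. \emph{Bernoulli} 27 (2021), 1583--1615.
\bibitem[AAR25]{AAR25} E. Abi Jaber, E. Attal and M. Rosenbaum. From hyper roughness to jumps as $H\to-1/2$. arXiv:2503.16985.
\bibitem[AAS26]{AAS26} E. Abi Jaber, E. Attal and A. S\o jmark. Volterra clocks and their pure-jump limits: hitting times of curved boundaries. arXiv:2605.29073.
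\bibitem[Alf25]{Alf25} A. Alfonsi. Nonnegativity preserving convolution kernels. Application to stochastic Volterra equations in closed convex domains and their approximation. \emph{Stochastic Process. Appl.} 181 (2025), 104535.
\bibitem[BCGH97]{BCGH97} J.-B. Baillon, Ph. Cl\'ement, A. Greven and F. den Hollander. On the attracting orbit of a non-linear transformation arising from renormalization of hierarchically interacting diffusions II. \emph{J. Funct. Anal.} 146 (1997).
\bibitem[BGT87]{BGT87} N. Bingham, C. Goldie and J. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem[CF24]{CF24} O. Ca\~nadas and M. Friesen. Comparison principles for stochastic Volterra equations. arXiv:2403.15801.
\bibitem[CFG96]{CFG96} J. T. Cox, K. Fleischmann and A. Greven. Comparison of interacting diffusions and an application to their ergodic theory. \emph{Probab. Theory Related Fields} 105 (1996).
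\bibitem[CK03]{CK03} J. T. Cox and A. Klenke. Rescaled interacting diffusions converge to super Brownian motion. \emph{Ann. Appl. Probab.} 13 (2003).
\bibitem[DG26]{DG26} K. Dareiotis and M. Gerencs\'er. It\^o perspective on variance renormalisation. arXiv:2603.22272.
\bibitem[DF94]{DF94} D. Dawson and K. Fleischmann. A super-Brownian motion with a single point catalyst. \emph{Stochastic Process. Appl.} 49 (1994), 3--40.
\bibitem[DG22]{DG22} A. Dunlap and Y. Gu. A forward-backward SDE from the 2D nonlinear stochastic heat equation. \emph{Ann. Probab.} 50 (2022).
\bibitem[Hob98]{Hob98} D. Hobson. Volatility misspecification, option pricing and superreplication via coupling. \emph{Ann. Appl. Probab.} 8 (1998).
\bibitem[Hub26]{Hub26} F. Huber. When does pathwise uniqueness fail for stochastic Volterra equations? A kernel criterion and the Mytnik--Salisbury threshold. arXiv:2612.11270.
\bibitem[JS03]{JS03} J. Jacod and A. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
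\bibitem[JT03]{JT03} S. Janson and J. Tysk. Volatility time and properties of option prices. \emph{Ann. Appl. Probab.} 13 (2003).
\bibitem[JP22]{JP22} B. Jourdain and G. Pag\`es. Convex ordering for stochastic Volterra equations and their Euler schemes. arXiv:2211.10186.
\bibitem[JR20]{JR20} P. Jusselin and M. Rosenbaum. No-arbitrage implies power-law market impact and rough volatility. \emph{Math. Finance} 30 (2020), 1309--1336.
\bibitem[MS15]{MS15} L. Mytnik and T. Salisbury. Uniqueness for Volterra-type stochastic integral equations. arXiv:1502.05513.
\bibitem[NR18]{NR18} E. Neuman and M. Rosenbaum. Fractional Brownian motion with zero Hurst parameter: a rough volatility viewpoint. \emph{Electron. Commun. Probab.} 23 (2018).
\bibitem[SSV12]{SSV12} R. Schilling, R. Song and Z. Vondra\v cek. \emph{Bernstein Functions}, 2nd ed. De Gruyter, 2012.
\bibitem[WY24]{WY24} R. Wei and J. Yu. The critical disordered pinning measure. arXiv:2402.17642.
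\bibitem[Whi02]{Whi02} W. Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
\bibitem[XZ26]{XZ26} J. Xiong and J. Zheng. Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime. arXiv:2612.05782.
\bibitem[Zit26]{Zit26} G. \v Zitkovi\'c. A superprocess-based approach to rough CIR processes and Feller random measures. arXiv:2610.05675.
\end{thebibliography}

\end{document}
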